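# Exactness of Rokhlin endomorphisms and weak mixing of tail boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson and Lemańczyk proved that the Poisson boundary of an adapted random walk is weakly mixing. They deduced that the Rokhlin endomorphism of an ergodic probability preserving action is exact, provided the walk is steady. We replace steadiness by the necessary condition of strict aperiodicity for every walk on a Lie group or an almost connected group, and for every compactly supported walk on any locally compact second countable group. This follows from a strong convergence theorem for the powers of the average $\pi(\mu)$ of a unitary representation. We also show that some hypothesis is needed: strong convergence, exactness and weak mixing of the tail boundary can all fail for a measure of full support. The general strong convergence problem for adapted, strictly aperiodic measures therefore has a negative answer.

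## 1. Introduction

Throughout, $G$ is a locally compact second countable (lcsc) group with identity component $G^0$. The probability measure $\mu$ on $G$ is *adapted*, meaning that its support generates a dense subgroup.

Let $N$ be the smallest closed normal subgroup with a coset containing $\operatorname{supp}\mu$, and fix $a\in\operatorname{supp}\mu$. The group $G/N$ is topologically generated by $aN$, so it is either compact abelian or isomorphic to $\mathbb Z$. The measure $\mu$ is *strictly aperiodic* if $N=G$, and *almost aperiodic* if $G/N$ is compact.

A probability preserving action $S$ of $G$ on $(Y,\nu)$ defines the *Rokhlin endomorphism*
$$T_S\big((x_1,x_2,\dots),y\big)=\big((x_2,x_3,\dots),S_{x_1}y\big)$$
of $(G^{\mathbb N}\times Y,\mu^{\mathbb N}\times\nu)$. It is *exact* if its tail $\sigma$-algebra is trivial.

Let $\tau$ be the action of $G$ on the tail boundary of the walk, as in [AL]. The Poisson boundary is a factor of $\tau$. By [AL, Corollary 2.2],
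$$T_S\text{ is exact}\iff \tau\times S\text{ is ergodic}.\tag{1}$$
A nonsingular action is *weakly mixing* if its product with every ergodic probability preserving action is ergodic.

For a continuous unitary representation $\pi$, put $P=\pi(\mu)=\int\pi(g)\,d\mu(g)$, and let $\Pi$ be the projection onto the $N$-fixed vectors. Following Jaworski [J], call $\mu$ *neat* if
$$P^n-\pi(a)^n\Pi\to0\quad\text{strongly, for every }\pi .$$
Equivalently, $P^n\to0$ strongly whenever $\pi$ has no nonzero $N$-fixed vector. For strictly aperiodic $\mu$, neatness says that $P^n$ converges strongly to the projection onto the $G$-fixed vectors.

### Previous results

Aaronson and Lemańczyk proved that the Poisson boundary is always weakly mixing [AL, Proposition 4.4]. If the walk is *steady*, that is, if its tail and Poisson boundaries coincide, it follows that $T_S$ is exact for every ergodic $S$ [AL, Theorem 4.5]. Stronger mixing properties of Poisson boundaries of spread-out measures are proved in [K] and [GW].

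Removing steadiness leads to the question whether every adapted, strictly aperiodic measure is neat. This question has been studied since the work of Derriennic–Lin [DL] and Jones–Rosenblatt–Tempelman [JRT]. Lin and Wittmann [LW] proved that $P^n$ always converges weakly for such measures, and that it converges strongly on nilpotent groups. Raja [R] treated classes of $p$-adic algebraic groups.

The most general results I know are those proved or collected by Jaworski [J]. An almost aperiodic measure is neat if it is spread out or ergodic. It is also neat if $G$ is identity excluding, a SIN group, a solvable Lie group, a connected algebraic group, a Euclidean motion group, or an extension of an abelian group by a discrete group. To my knowledge, the question has remained open for general connected Lie groups and for finitely supported measures on general groups, and no counterexample was known.

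### New results

Consider the following condition.

> **(F)** The group $G/G^0$ has a compact open subgroup $U$ such that the set of conjugates $\{g^{-1}Ug: g\in\operatorname{supp}\mu\}$ is finite.

It holds for **every** $\mu$ if $G/G^0$ has a compact open normal subgroup. This covers all real Lie groups, connected or not, and all almost connected groups. Since $g\mapsto g^{-1}Ug$ is locally constant, (F) also holds on **every** $G$ if $\mu$ has compact support.

**Theorem A.** *Let $\mu$ be adapted and satisfy* (F).

1. *If $\mu$ is almost aperiodic, then for every probability preserving action $S$, the tail $\sigma$-algebra of $T_S$ consists, modulo null sets, of the sets $G^{\mathbb N}\times C$ with $C$ invariant under $N$. In particular, $T_S$ is exact if and only if $S|_N$ is ergodic.*
2. *The tail boundary is weakly mixing if and only if $\mu$ is strictly aperiodic.*

**Theorem B.** *Let $\mu$ be adapted and almost aperiodic.*

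1. *The measure $\mu$ is neat if and only if its image on $G/G^0$ is neat.*
2. *If* (F) *holds, then $\mu$ is neat.*

**Theorem C.** *There are a compactly generated, totally disconnected lcsc group $G$ and a probability measure $\mu$ with $\operatorname{supp}\mu=G$ such that:*

1. *for some unitary representation $\pi$, the powers $\pi(\mu)^n$ do not converge strongly;*
2. *for some ergodic probability preserving action $S$, the endomorphism $T_S$ is not exact. In particular, the tail boundary is not weakly mixing.*

Thus (F) cannot be dropped from Theorems A and B(2). Almost aperiodicity cannot be dropped from Theorem B(2) either. To see this, let $G$ be the discrete group of operators on $\ell^2(\mathbb Z)$ generated by the shift $s$ and the sign change $\varepsilon$ at $0$, and let $\mu=\frac12(\delta_s+\delta_{s\varepsilon})$. There is no nonzero $N$-fixed vector, but $P^n\delta_1=\delta_{n+1}$.

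Theorem B is proved in §§2–5, Theorem A in §6, and Theorem C in §7.

## 2. Preliminaries

In §§2, 3 and 5, $\mu$ is adapted and almost aperiodic. Its image on a quotient of $G$ has the same two properties, and the corresponding normal subgroup is the closure of the image of $N$.

In these sections $\pi$ is a unitary representation on $\mathcal H$ with no nonzero $N$-fixed vector, and $v$ is a unit vector. We write $gw$ for $\pi(g)w$. Passing to the subrepresentation generated by $v$, we assume that $\mathcal H$ is separable. Put
$$v_n=P^nv,\qquad c=\lim_n\|v_n\|,\qquad \eta_m=(\|v_m\|^2-c^2)^{1/2}.$$
Then $\eta_m\downarrow0$. **To prove neatness we must show that $c=0$.**

Writing $\mu^n$ for the convolution powers and expanding the square, we get
$$\int\|gv_m-v_{m+n}\|^2\,d\mu^n(g)=\|v_m\|^2-\|v_{m+n}\|^2\le\eta_m^2.\tag{2}$$

The next lemma is a square-summable form of an observation used in [JRT, LW].

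**Lemma 1.** *For each $k\in\mathbb Z$, the set*
$$L_k=\Big\{g\in a^kN:\ \sum_{n\ge|k|}\|gv_n-v_{n+k}\|^2<\infty\Big\}$$
*is dense in $a^kN$. Moreover, $v_n\to0$ weakly.*

*Proof.* We have $L_kL_l\subset L_{k+l}$ and $L_k^{-1}=L_{-k}$. Summing the equality in (2) over $m$, with $n=1$, gives $\mu(L_1)=1$. Hence $L_1$ generates a dense subgroup of $G$. This subgroup normalizes the group $L_0$, so $\overline{L_0}$ is normal.

For $s\in L_1$ we have $\operatorname{supp}\mu\subset\overline{L_1}=s\overline{L_0}$. Therefore $\overline{L_0}=N$, and $L_k=s^kL_0$ is dense in $a^kN$.

A weak limit point of $(v_n)$ is fixed by $L_0$, hence by $N$, and so is zero. ∎

## 3. Totally disconnected groups

We will average the rank-one operator of $v_n$ over a compact open subgroup. The eigenvalues of this average tend to zero uniformly. On the other hand, a suitable measure of the mass carried by small eigenvalues can increase only by summable amounts. Together these facts force $c=0$.

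For $\delta>0$ and a positive trace class operator $\sigma$, put
$$\Psi(\sigma)=\Psi_\delta(\sigma)=\operatorname{tr}\big(\sigma(1+\sigma/\delta)^{-1}\big).$$
This function is invariant under unitary conjugation, and
$$\frac{\operatorname{tr}\sigma}{1+\|\sigma\|/\delta}\le\Psi_\delta(\sigma)\le\operatorname{tr}\sigma,\qquad \lim_{\delta\to0}\Psi_\delta(\sigma)=0.\tag{3}$$
The point of the next lemma is that its constants do not depend on $\delta$.

**Lemma 2.** *The function $\Psi$ is concave. Let $A$ be a random Hilbert–Schmidt operator with $\|A\|_2$ bounded. Put $\bar A=\mathbb EA$ and $\operatorname{Var}A=\mathbb E\|A-\bar A\|_2^2$. Then*
$$\Psi(\bar A\bar A^*)\le\mathbb E\Psi(AA^*)+4\operatorname{Var}A,\tag{4}$$
$$\Psi\big(\mathbb E(AA^*)\big)\le\mathbb E\Psi(AA^*)+5\operatorname{Var}A.\tag{5}$$

*Proof.* By scaling we may take $\delta=1$. For a polynomial path $\sigma_t$ of positive trace class operators, put $R=(1+\sigma_t)^{-1}$. Since $\Psi(\sigma_t)=\operatorname{tr}(1-R)$,
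$$\frac{d}{dt}\Psi(\sigma_t)=\operatorname{tr}(R\dot\sigma R),\qquad
\frac{d^2}{dt^2}\Psi(\sigma_t)=\operatorname{tr}(R\ddot\sigma R)-2\|R^{1/2}\dot\sigma R\|_2^2 .$$
Taking linear paths, we see that $\Psi$ is concave and that $\Psi(\sigma+\sigma')\le\Psi(\sigma)+\operatorname{tr}\sigma'$ for $\sigma'\ge0$.

Now take $\sigma_t=A_tA_t^*$ with $A_t=A_0+tB$. Then $\ddot\sigma=2BB^*\ge0$ and $\dot\sigma=BA_t^*+A_tB^*$. Since $\|R\|\le1$ and $\|R^{1/2}A_t\|\le1$, we have $\|R^{1/2}\dot\sigma R\|_2\le2\|B\|_2$. The second derivative is therefore at least $-8\|B\|_2^2$.

Hence $A\mapsto\Psi(AA^*)+4\|A\|_2^2$ is convex, and Jensen's inequality gives (4). Finally, $\mathbb E(AA^*)-\bar A\bar A^*$ is positive with trace $\operatorname{Var}A$, so (5) follows from (4). ∎

Let $K\le G$ be compact, with normalized Haar measure. For $w\in\mathcal H$ define
$$A_K(w):L^2(K)\to\mathcal H,\qquad f\mapsto\int_Kf(k)\,kw\,dk .$$
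This operator is linear in $w$, and $\|A_K(w)\|_2=\|w\|$. Write $[w]=\langle\,\cdot\,,w\rangle w$, and put
$$\sigma_K(w)=A_K(w)A_K(w)^*=\int_K[kw]\,dk,\qquad \Phi_K(w)=\Psi(\sigma_K(w)).$$
By unitary invariance,
$$\Phi_K(gw)=\Phi_{g^{-1}Kg}(w).\tag{6}$$

Let $V$ be an open subgroup of $K$, and write $K=\bigsqcup_{l\in\Lambda}lV$. Then $\sigma_K(w)$ is the average of the operators $\pi(l)\sigma_V(w)\pi(l)^*$ over $l\in\Lambda$. Concavity gives
$$\Phi_V(w)\le\Phi_K(w).\tag{7}$$
If $V$ is also normal in $K$, these operators equal $\sigma_V(lw)$. Applying (5) to $A_V(lw)$, with $l$ uniform in $\Lambda$, then gives
$$\Phi_K(w)\le\Phi_V(w)+5\max_{l\in\Lambda}\|lw-w\|^2.\tag{8}$$

**Proposition 3.** *If $G$ is totally disconnected and* (F) *holds, then $\mu$ is neat.*

*Proof.* **Step 1: $\|\sigma_U(v_n)\|\to0$ for every compact open subgroup $U$.**

For $n\ge m$, the form $\langle x,y\rangle-\langle P^{n-m}x,P^{n-m}y\rangle$ is positive semidefinite. The Cauchy–Schwarz inequality for this form gives
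$$|\langle v_{m+k},v_m\rangle-\langle v_{n+k},v_n\rangle|\le\eta_m^2\qquad(k\ge0).$$
Put $b_k=\limsup_n|\langle v_{n+k},v_n\rangle|$. Since $v_{m+k}\to0$ weakly as $k\to\infty$, we get $\limsup_kb_k\le\eta_m^2$ for every $m$. Thus $b_k\to0$.

The open subgroup $UN$ has finite index, so $U$ meets $a^rN$ for some $r\ge1$. By Lemma 1 there is $u\in U\cap L_r$. For any $J\geq1$, the operator $\sigma_U(v_n)$ is an average of unitary conjugates of $J^{-1}\sum_{j<J}[u^jv_n]$. Bounding the operator norm by the Hilbert–Schmidt norm, we obtain
$$\limsup_n\|\sigma_U(v_n)\|^2\le J^{-2}\sum_{0\le i,j<J}b_{r|i-j|}^2 .$$
The right side tends to $0$ as $J\to\infty$.

**Step 2: choice of subgroups.**

Let $U'$ be given by (F), and let $U_1',\dots,U_p'$ be its conjugates by elements of $\operatorname{supp}\mu$. Choose an open normal subgroup $V_i'$ of $U_i'$ contained in $U'$. The group $O=\bigcap_iV_i'N$ is open. It is normal because $G/N$ is abelian. Put
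$$U=U'\cap O,\qquad U_i=U_i'\cap O,\qquad V_i=V_i'\cap O .$$
For $g\in\operatorname{supp}\mu$, the group $g^{-1}Ug$ is one of the $U_i$. Also $V_i\subset U$, and $V_i$ is open and normal in $U_i$.

Since $U_i\subset O=NV_i$, every coset of $V_i$ in $U_i$ meets $N$. Being open, it meets $L_0$. So there is a finite set $\Lambda\subset L_0$ containing coset representatives for every $U_i/V_i$.

**Step 3: conclusion.**

For $g\in\operatorname{supp}\mu$, relations (6), (8) and (7) give, for some $i$,
$$\Phi_U(gv_n)=\Phi_{U_i}(v_n)\le\Phi_U(v_n)+5\max_{l\in\Lambda}\|lv_n-v_n\|^2 .$$
Apply (4) to $A=A_U(gv_n)$, where $g$ has law $\mu$. Its mean is $A_U(v_{n+1})$ and its variance is given by (2). We obtain $\Phi_U(v_{n+1})\le\Phi_U(v_n)+\epsilon_n$, where
$$\epsilon_n=4(\|v_n\|^2-\|v_{n+1}\|^2)+5\max_{l\in\Lambda}\|lv_n-v_n\|^2 .$$
The numbers $\epsilon_n$ are summable and independent of $\delta$.

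By Step 1 and (3), $\Phi_U(v_n)\to c^2$ for each fixed $\delta$. Hence, for all $m$ and $\delta$,
$$c^2\le\Psi_\delta(\sigma_U(v_m))+\sum_{n\ge m}\epsilon_n .$$
Let $\delta\to0$ and then $m\to\infty$. This gives $c=0$. ∎

## 4. A rigidity property of connected groups

We use a standard consequence of the Gleason–Yamabe theorem [MZ]: a connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group.

Let an lcsc group $B$ act continuously by isometries on a metric space $(M,d)$, and let $A$ be a closed normal subgroup. Then
$$d_A(x,y)=\inf_{h\in A}d(hx,y)$$
is a $B$-invariant pseudometric. The group $B/A$ acts continuously by isometries on its Hausdorff completion $M/\!/A$. This completion is a point exactly when the $A$-orbits are dense in $M$.

**Proposition 4.** *Let an lcsc group $B$ act continuously by isometries on a complete metric space $M$, with dense $B^0$-orbits. Suppose there is a sequence $(x_n)$ in $M$ such that*
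$$L=\{g\in B:\ d(gx_n,x_n)\to0\}$$
*is dense in $B$. Then $M$ is a point.*

*Proof.* It suffices to find a $B^0$-fixed point. We may pass to a subsequence of $(x_n)$, or perturb it by distances tending to zero. We are done in either of the following situations.

* **(i)** The sequence $(x_n)$ has a convergent subsequence. Its limit is fixed by $L$, hence by $B$.
* **(ii)** We have $x_n=z_ny$, where all the $z_n\in B$ centralize one open subgroup $C$. Then $d(gx_n,x_n)=d(gy,y)$ for $g\in C$. So $y$ is fixed by $L\cap C$, hence by $C\supset B^0$.

**Reductions.** Let $W$ be the largest compact normal subgroup of $B^0$. It is normal in $B$. If the proposition holds for $B/W$, then $M/\!/W$ is a point, so $M$ is compact and (i) applies. We may therefore assume that $B^0$ is a Lie group. We argue by induction on its dimension, dimension zero being trivial.

Let $A$ be a closed connected normal subgroup of $B$ of least positive dimension. By induction $M/\!/A$ is a point. Fix $y\in M$. Since $Ay$ is dense, we may assume that
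$$x_n=a_ny,\qquad a_n\in A.$$
If $A$ acts trivially we are done. Otherwise, by minimality, **the kernel of the action of $A$ is discrete**.

The radical, the terms of the closed derived series, and the maximal torus of a connected abelian Lie group are all characteristic. So minimality also shows that $A$ is a torus, a vector group or a semisimple group. If $A$ is a torus, then $M$ is compact and (i) applies.

In the other two cases, let $\rho:B\to GL(\mathfrak a)$ be the continuous representation on the Lie algebra of $A$ induced by conjugation.

**Case 1: $A$ is a vector group.** Identify $A$ with $\mathfrak a$ and write it additively. Since $A$ is abelian and has dense orbits, $|b|=d(b\cdot x,x)$ does not depend on $x$. The function $|\cdot|$ on $A$ is continuous, symmetric, subadditive and $\rho(B)$-invariant.

The group $\rho(B)$ is bounded. Otherwise there would be $g_n\in B$ and $b_n\to0$ with $\rho(g_n)b_n\to b\ne0$. Then $|tb|=\lim|tb_n|=0$ for all real $t$, contradicting discreteness of the kernel.

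Thus $K=\overline{\rho(B)}$ is a compact group. It preserves $|\cdot|$ and some Euclidean norm $\|\cdot\|$. If $K$ is finite, (ii) applies with $C=\ker\rho$.

Suppose that $K$ is infinite. The $K^0$-fixed vectors form a proper $K$-invariant subspace, which is zero by minimality. Hence $\int_{K^0}k\,dk=0$. Choose $r,\epsilon>0$ such that $|b|\ge2\epsilon$ whenever $\|b\|=r$. We claim that
$$\|b\|>r\ \Longrightarrow\ |b|\ge\epsilon.\tag{9}$$
Indeed, $kb-b$ has average $-b$ over $K^0$, so its norm exceeds $r$ for some $k\in K^0$. By connectedness its norm equals $r$ for some $k\in K^0$. For that $k$ we have $2\epsilon\le|kb-b|\le2|b|$.

For $g\in L$ put $b_n=\rho(g)a_n-a_n$. Then $d(b_n\cdot gy,y)=d(gx_n,x_n)\to0$. Hence $|b_n-b_m|\to0$ as $n,m\to\infty$, and $(b_n)$ is bounded by (9).

The operators $T$ for which $(Ta_n)$ is bounded form a linear, hence closed, subspace of $\operatorname{End}(\mathfrak a)$. It contains $\rho(g)-1$ for $g\in L$, and so it contains $k-1$ for all $k\in K$. Averaging over $K^0$, it contains $-1$. Thus $(a_n)$ is bounded, and (i) applies.

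**Case 2: $A$ is semisimple.** We use Mautner's argument; see [BG] for its use with isometric actions. Let $\mathfrak a_y$ be the Lie algebra of the stabilizer of $y$ in $A$. For $h_n\in B$ and $X_n\in\mathfrak a$,
$$h_ny\to y,\quad X_n\to0,\quad\rho(h_n)X_n\to X\quad\Longrightarrow\quad X\in\mathfrak a_y.\tag{10}$$
This holds because, for every real $t$,
$$d\big(\exp(t\rho(h_n)X_n)h_ny,\ h_ny\big)=d(\exp(tX_n)y,y)\to0.$$

*The algebra $\mathfrak a_y$ contains no nonzero element that is ad-nilpotent in $\mathfrak a$.* Suppose that $E$ is such an element. By the Jacobson–Morozov theorem it belongs to an $\mathfrak{sl}_2$-triple $(E,H,F)$. For $\epsilon>0$ and real $t$,
$$\exp\Big(\frac{e^t-1}{\epsilon}E\Big)\exp(\epsilon F)\exp\Big(\frac{e^{-t}-1}{\epsilon}E\Big)=\exp(\epsilon e^{-t}F)\exp(tH).$$
This is a matrix identity in $SL_2(\mathbb R)$. It lifts to the universal cover by continuity from $t=0$, and therefore holds in $A$. The left side moves $y$ by the distance $d(\exp(\epsilon F)y,y)$. Letting $\epsilon\to0$ gives $H\in\mathfrak a_y$.

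Now apply (10) with $h_n=\exp(\pm nH)$. It shows that $\mathfrak a_y$ contains every eigenspace of $\operatorname{ad}H$ with nonzero eigenvalue. The subalgebra generated by these eigenspaces is normalized by the zero eigenspace, so it is a nonzero ideal of $\mathfrak a$. The corresponding normal subgroup of $A$ fixes $Ay$ pointwise, and hence acts trivially on $M$. This contradicts discreteness of the kernel.

*If $h_ny\to y$, then $\rho(h_n)$ is bounded.* Otherwise, along a subsequence, there are $X_n\to0$ with $\rho(h_n)X_n\to X\neq0$. By (10), $X\in\mathfrak a_y$. Since $\operatorname{ad}(\rho(h_n)X_n)$ is conjugate to $\operatorname{ad}X_n$, the operator $\operatorname{ad}X$ is nilpotent. This is a contradiction.

Put $\alpha_n=\rho(a_n^{-1})$. For $g\in L$ we have $a_n^{-1}ga_ny\to y$, so $\alpha_n\rho(g)\alpha_n^{-1}$ is bounded. The operators $T$ for which $\alpha_nT\alpha_n^{-1}$ is bounded form a linear subspace of $\operatorname{End}(\mathfrak a)$. It contains $\rho(L)$, hence $\rho(B)$, and hence $\operatorname{ad}\mathfrak a$. Since $\alpha_n(\operatorname{ad}X)\alpha_n^{-1}=\operatorname{ad}(\alpha_nX)$ and $\operatorname{ad}$ is injective, the sequence $(\alpha_n)$ is bounded.

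Let $Z$ be the centre of $A$. The group $\rho(A)=\operatorname{Aut}(\mathfrak a)^0\cong A/Z$ is closed in $SL(\mathfrak a)$, hence in $\operatorname{End}(\mathfrak a)$. So along a subsequence $a_n=z_nc_n$, with $z_n\in Z$ and $c_n\to c_\infty$ in $A$. We may replace $x_n$ by $z_nc_\infty y$.

The centre of a connected semisimple Lie group is discrete and finitely generated. Since $Z$ is also normal in $B$, its centralizer in $B$ is open. Thus (ii) applies. ∎

## 5. Proof of Theorem B

We return to the notation of §2.

We need the standard form of a von Neumann algebra $\mathcal M$ [H]. It assigns to each positive normal functional $\omega$ a vector $\xi_\omega$ in a Hilbert space $L^2(\mathcal M)$. These vectors span $L^2(\mathcal M)$, they satisfy $\|\xi_\omega\|^2=\|\omega\|$, and
$$\|\xi_\omega-\xi_{\omega'}\|^2\le\|\omega-\omega'\|\le\|\xi_\omega-\xi_{\omega'}\|\,\|\xi_\omega+\xi_{\omega'}\|.\tag{11}$$
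Each automorphism $\beta$ of $\mathcal M$ induces a unitary operator sending $\xi_\omega$ to $\xi_{\omega\circ\beta^{-1}}$.

**Lemma 5.** *Let $A$ be a closed normal subgroup of $G$ such that the image of $\mu$ on $G/A$ is neat. Then the functionals $\omega_n(T)=\langle Tv_n,v_n\rangle$ on the commutant $\mathcal M=\pi(A)'$ form a totally bounded set in norm.*

*Proof.* The group $G/A$ acts on $\mathcal M$ by conjugation, and its action on the predual has norm continuous orbits. By (11), the induced unitary representation $\pi'$ of $G/A$ on $L^2(\mathcal M)$ is continuous.

For $w\in\mathcal H$, let $\xi(w)$ be the vector assigned to the functional $T\mapsto\langle Tw,w\rangle$. Then $\xi(gw)=\pi'(g)\xi(w)$. On the unit ball of $\mathcal H$, (11) gives $\|\xi(w)-\xi(w')\|^2\le2\|w-w'\|$. So (2) and Jensen's inequality yield
$$\|\pi'(\mu)^n\xi(v_m)-\xi(v_{m+n})\|\le\int\big(2\|gv_m-v_{m+n}\|\big)^{1/2}d\mu^n(g)\le(2\eta_m)^{1/2}.$$

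Fix $m$. By neatness, $\pi'(\mu)^n\xi(v_m)$ approaches the $G$-orbit of an $N$-fixed vector as $n\to\infty$. This orbit is compact because $G/N$ is compact. Since $\eta_m\to0$, the set $\{\xi(v_n)\}$ is totally bounded. By (11), so is $\{\omega_n\}$. ∎

**Proposition 6.** *If $G^0$ is a Lie group and the image of $\mu$ on $G/G^0$ is neat, then $\mu$ is neat.*

*Proof.* Consider the $G$-invariant pseudometric $\bar d(x,y)=\inf_{h\in G^0}\|hx-y\|$ on $\mathcal H$.

**Step 1: $\sup_n\bar d(gv_n,v_n)\to0$ as $g\to e$.**

Choose an identity neighbourhood in $G$ that contains no nontrivial subgroup of the Lie group $G^0$. By the Gleason–Yamabe theorem, it contains a compact subgroup $K$ that is normal in some open subgroup $G'$, with $G'/K$ a Lie group. Then $[K,G^0]\subset K\cap G^0=\{e\}$.

The group $G'/KG^0$ is both Lie and totally disconnected, hence discrete. So $KG^0$ is open. By the open mapping theorem it is topologically isomorphic to $G^0\times K$.

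For $k\in K$ we have $\pi(k)\in\pi(G^0)'$. Let $\omega_n$ be as in Lemma 5, with $A=G^0$. For $h\in G^0$,
$$\bar d(hkv_n,v_n)^2\le\|kv_n-v_n\|^2=2\operatorname{Re}\omega_n(1-\pi(k)).$$
For each $n$, the right side tends to $0$ as $k\to e$. The convergence is uniform in $n$ because $\{\omega_n\}$ is totally bounded.

**Step 2: $\{v_n\}$ is totally bounded for $\bar d$.**

Given $\epsilon>0$, choose an open identity neighbourhood $O$ such that $\bar d(gv_n,v_n)\le\epsilon$ for all $g\in O$ and all $n$. The set
$$R=\{k\ge0:\ a^kN\cap O\ne\emptyset\}$$
contains $0$. Since $G/N$ is compact, its gaps are bounded by some number $l$.

For $k\in R$, Lemma 1 provides an element of $L_k\cap O$. Hence $\limsup_n\bar d(v_n,v_{n+k})\le\epsilon$.

Integrate the identity $\bar d(v_m,v_{m+k})=\bar d(gv_m,gv_{m+k})$ against $\mu^n$ and use (2). This gives
$$\bar d(v_m,v_{m+k})\le2\eta_m+\bar d(v_{m+n},v_{m+n+k}).$$
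Letting $n\to\infty$, we get $\bar d(v_m,v_{m+k})\le2\eta_m+\epsilon$ for all $m$ and all $k\in R$.

Choose $m_0$ with $\eta_{m_0}\le\epsilon$. Then every $v_n$ with $n\ge m_0$ is within $\bar d$-distance $3\epsilon$ of one of $v_{m_0},\dots,v_{m_0+l}$.

**Step 3: an $N$-fixed vector of norm $c$.**

Choose a subsequence with $\bar d(v_{n_j},v_{n_{j+1}})<2^{-j}$. We can then choose $h_j\in G^0$ successively so that $h_j^{-1}v_{n_j}$ is a Cauchy sequence. Let $y$ be its limit, so that $\|y\|=c$.

For $g\in L_0$ we have $h_j^{-1}gh_jy\to y$. The set $\{g^{-1}h^{-1}gh:h\in G^0\}$ is a connected subset of $N$ containing $e$. Thus $h_j^{-1}gh_j\in gN^0$, and therefore $g^{-1}y\in\overline{N^0y}$. By density of $L_0$, we get $\overline{Ny}=\overline{N^0y}$. Since $N$ and $N^0$ are normal in $G$, the same equality holds at every point of $Gy$.

Because $G/N$ is compact, after passing to a subsequence we can write $h_j=t_jb_j$, with $t_j\in N$ and $b_j\to b$ in $G$. Put
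$$M=\overline{Nby}=\overline{N^0by},\qquad x_j=t_jby\in M .$$
Then $\|x_j-v_{n_j}\|\to0$, so $\|gx_j-x_j\|\to0$ for every $g\in L_0$. Proposition 4, applied to the action of $N$ on $M$, shows that $by$ is $N$-fixed. Hence $c=\|by\|=0$. ∎

*Proof of Theorem B.* (1) Neatness clearly passes to quotients. Conversely, suppose that the image of $\mu$ on $G/G^0$ is neat. Let $W$ be the largest compact normal subgroup of $G^0$. By Proposition 6, the image of $\mu$ on $G/W$ is neat. So Lemma 5 applies with $A=W$.

By the Peter–Weyl theorem there are finite rank projections $p_j\in\pi(W)'$ increasing to $1$. Total boundedness of $\{\omega_n\}$ gives
$$\sup_n\|(1-p_j)v_n\|^2=\sup_n\omega_n(1-p_j)\to0\qquad(j\to\infty).$$
Since $v_n\to0$ weakly, $p_jv_n\to0$ in norm for each $j$. Hence $c=0$.

(2) Under (F), Proposition 3 applies to the image of $\mu$ on $G/G^0$. Now use (1). ∎

## 6. Proof of Theorem A

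Let $\pi(g)h=h\circ S_g^{-1}$ on $L^2(Y)$. The adjoint of the isometry $F\mapsto F\circ T_S$ is
$$\mathcal LF(x,y)=\int F\big((g,x_1,x_2,\dots),S_g^{-1}y\big)\,d\mu(g).$$
On functions of $y$ alone it equals $P=\pi(\mu)$. Let $\mathcal T$ be the tail $\sigma$-algebra of $T_S$. The reverse martingale theorem gives
$$\mathbb E[F\mid\mathcal T]=\lim_n(\mathcal L^nF)\circ T_S^n\quad\text{in }L^2.\tag{12}$$

(1) If $h\in L^2(Y)$ is $N$-invariant, then $h\circ T_S=\pi(a)^{-1}h$. Hence $h=(\pi(a)^nh)\circ T_S^n$ for all $n$, and $h$ is $\mathcal T$-measurable.

Conversely, suppose that $F\in L^2$ depends only on $x_1,\dots,x_m$ and $y$. Then $h=\mathcal L^mF$ depends only on $y$. By (12) and Theorem B,
$$\mathbb E[F\mid\mathcal T]=\lim_n(P^nh)\circ T_S^{n+m}=\lim_n(\pi(a)^n\Pi h)\circ T_S^{n+m}=\pi(a)^{-m}\Pi h .$$
This is an $N$-invariant function of $y$. Such functions $F$ are dense in $L^2$, which proves part 1.

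(2) If $N=G$, then part 1 and equivalence (1) show that $\tau$ is weakly mixing.

If $N\ne G$, choose a nontrivial character $\chi$ of $G/N$. Let $S$ be the action of $G$ by rotations on the compact group $\overline{\chi(G)}$. It is ergodic. The function $h(y)=y$ is nonconstant and $N$-invariant, so it is $\mathcal T$-measurable, as above. By equivalence (1), $\tau\times S$ is not ergodic. ∎

## 7. Proof of Theorem C

We construct an orthonormal sequence that a dense set of group elements shifts, up to square-summable errors. We then use rare rotations to cancel these errors to first order, leaving summable errors on average. The first half is modelled on the Weyl–von Neumann theorem, by which the bilateral shift is a Hilbert–Schmidt perturbation of a diagonal operator.

### The group

Choose $\lambda\in\mathbb Q_2$ transcendental over $\mathbb Q$, with $|\lambda|_2=1/2$. Let $Q\cong\mathbb Q_2\rtimes\mathbb Z$ be the group of maps $z\mapsto\lambda^kz+b$, where $k\in\mathbb Z$ and $b\in\mathbb Q_2$.

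Let $\mathcal V$ be the countable set of balls $z+2^k\mathbb Z_2$. For $x\in\mathcal V$, let $x^+$ be the smallest ball strictly containing $x$. The edges $\{x,x^+\}$ make $\mathcal V$ a tree. The group $Q$ acts transitively on $\mathcal V$ with open stabilizers, and the action commutes with $x\mapsto x^+$. We let $Q$ act on $\ell^2(\mathcal V)$ by permutations.

Let $r_x$ be the rotation through one radian in the oriented coordinate plane $(\delta_x,\delta_{x^+})$, fixing the other basis vectors. Let $D$ be the countable group generated by all the $r_x$, with the discrete topology.

We have $qr_xq^{-1}=r_{qx}$ for $q\in Q$. So $Q$ normalizes $D$, and each element of $D$ commutes with an open subgroup of $Q$. Therefore
$$G=D\rtimes Q$$
is a totally disconnected lcsc group. It is generated by the compact open subgroup $\mathbb Z_2$ of translations, the map $z\mapsto\lambda z$, and a single $r_x$. The actions of $D$ and $Q$ combine to give a continuous unitary representation $\pi$ of $G$ on $\ell^2(\mathcal V)$.

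If $\mathcal W\subset\mathcal V$ is a finite subtree, then
$$\text{the rotations }r_x\text{ with }x,x^+\in\mathcal W\text{ generate a dense subgroup of }SO(\mathbb R^{\mathcal W}).\tag{13}$$
Indeed, the closure contains all rotations in the planes of the edges of $\mathcal W$. Since $\mathcal W$ is connected, their infinitesimal generators generate $\mathfrak{so}(\mathbb R^{\mathcal W})$.

### An almost shifted orthonormal sequence

Let $\Gamma\le Q$ consist of the maps $z\mapsto\lambda^kz+f(\lambda)$ with $f\in\mathbb Z[t,t^{-1}]$. Since $\lambda$ is transcendental, sending such a map to $f(1)$ defines a homomorphism $\chi:\Gamma\to\mathbb Z$.

Its kernel $\Gamma_0$ is countable and solvable, hence amenable. It contains $z\mapsto\lambda z$ and the translations by $(\lambda-1)\lambda^{-k}\mathbb Z$ for all $k$, so it is dense in $Q$. Thus
$$\Sigma=\chi^{-1}(1)=\{s_1,s_2,\dots\}$$
is also dense in $Q$. Put $\theta=s_1$.

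For $j\ge1$, choose a nonempty finite Følner set $F_j\subset\Gamma_0$ such that
$$|s_i\theta^nF_j\,\triangle\,\theta^{n+1}F_j|\le4^{-j}|F_j|\qquad(i\le j,\ 0\le n<2^{j+1}).$$
This is possible because $\theta^{-n-1}s_i\theta^n\in\Gamma_0$. Let $E_j\subset\Gamma$ be the union of the finite sets $\theta^nF_j$ and $s_i\theta^nF_j$, over $i\le j$ and $0\le n\le2^{j+1}$.

A nontrivial affine map fixes at most one point, so some $z_0\in\mathbb Q_2$ has trivial stabilizer in $\Gamma$. Choose balls $x_j\ni z_0$ successively, so small that $\gamma\mapsto\gamma x_j$ is injective on $E_j$ and the sets $E_jx_j$ are pairwise disjoint. Then the sets
$$\mathcal V_n=\{\gamma x_j:\ j\ge1,\ \gamma\in E_j,\ \chi(\gamma)=n\}$$
are pairwise disjoint.

For $0\le n\le2^{j+1}$, let $\xi_{j,n}$ be the $\ell^2$-normalized indicator function of $\theta^nF_jx_j$. By the choice of $F_j$,
$$\|s_i\xi_{j,n}-\xi_{j,n+1}\|\le2^{-j}\qquad(i\le j,\ 0\le n<2^{j+1}).$$
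For $2^j\le n\le2^{j+1}$ define
$$e_n=\cos(t_{j,n})\,\xi_{j,n}+\sin(t_{j,n})\,\xi_{j+1,n},$$
where $t_{j,n}$ increases linearly from $0$ at $n=2^j$ to a right angle at $n=2^{j+1}$. The two definitions agree at each common endpoint.

Each $e_n$ is a nonnegative unit vector with finite support contained in $\mathcal V_n$. So $(e_n)_{n\ge2}$ is orthonormal. For $i\le j$ and $2^j\le n<2^{j+1}$, we have
$$\operatorname{supp}(s_ie_n)\subset\mathcal V_{n+1},\qquad
\|s_ie_n-e_{n+1}\|\le2^{-j}+2^{-j-1}+2\cdot2^{-j}\le4\cdot2^{-j}.\tag{14}$$

### Making the errors summable

For a probability measure $\zeta$ on $G$, put
$$\kappa(\zeta)=\sum_{n\ge2}\|\pi(\zeta)e_n-e_{n+1}\|.$$

**Lemma 7.** *For each $i$ there is a probability measure $\mu_i$ on $Ds_i$ with $\kappa(\mu_i)<\infty$.*

*Proof.* For $n\ge2^i$, put $f_n=s_ie_n$, and let $\alpha_n$ be the angle between $f_n$ and $e_{n+1}$. It is at most a right angle, since both vectors are nonnegative. Let $I_j=[2^j,2^{j+1})\cap\mathbb Z$. By (14), $\alpha_n\le8\cdot2^{-j}$ for $n\in I_j$ and $j\ge i$. Also by (14), the real spaces $\operatorname{span}(f_n,e_{n+1})$ are mutually orthogonal.

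For $j\ge i$ put $p_j=1/(j(j+1))$, and let $p_*=1-\sum_{j\ge i}p_j\ge0$. Define an orthogonal operator $R_j$ as follows. For each $n\in I_j$ with $\alpha_n\ne0$, it rotates $\operatorname{span}(f_n,e_{n+1})$ through the angle $\alpha_n/p_j$, in the direction from $f_n$ to $e_{n+1}$. It is the identity on the orthogonal complement of these planes. Put
$$\bar R=p_*\cdot 1+\sum_{j\ge i}p_jR_j.$$

For $n\in I_j$ we have $\bar Rf_n=(1-p_j)f_n+p_jR_jf_n$. Identify the plane of $f_n$ and $e_{n+1}$ with $\mathbb C$. The first order terms cancel, and the inequality $|e^{\mathrm it}-1-\mathrm it|\le t^2/2$ gives
$$\|\bar Rf_n-e_{n+1}\|=\big|1-p_j+p_je^{\mathrm i\alpha_n/p_j}-e^{\mathrm i\alpha_n}\big|\le\frac{\alpha_n^2}{2p_j}+\frac{\alpha_n^2}{2}\le\frac{\alpha_n^2}{p_j}.$$
Hence
$$\sum_{n\ge2^i}\|\bar Rf_n-e_{n+1}\|\le64\sum_{j\ge i}j(j+1)2^{-j}<\infty .$$

Each $R_j$ belongs to $SO(\mathbb R^{\mathcal W_j})$ for some finite subtree $\mathcal W_j$, and only finitely many $f_n$ have support meeting $\mathcal W_j$. By (13), there is $d_j\in D$ with
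$$\sum_{n\ge2^i}\|(d_j-R_j)f_n\|\le1.$$
Let $\mu_i=p_*\delta_{s_i}+\sum_{j\ge i}p_j\delta_{d_js_i}$. Then $\sum_{n\ge2^i}\|\pi(\mu_i)e_n-\bar Rf_n\|\le1$, so $\kappa(\mu_i)<\infty$. ∎

### Conclusion

Each $d\in D$ fixes all but finitely many of the $e_n$. Hence $\kappa(\delta_d*\mu_i)<\infty$ for all $d$ and $i$. Enumerate these measures as $\zeta_1,\zeta_2,\dots$, and let
$$\mu=\sum_kw_k\zeta_k,$$
where the weights $w_k>0$ sum to $1$ and are proportional to $2^{-k}/(1+\kappa(\zeta_k))$.

Then $\kappa(\mu)\le\sum_kw_k\kappa(\zeta_k)<\infty$. Every point of the dense set $D\Sigma$ is an atom of $\mu$, so $\operatorname{supp}\mu=G$. In particular, $\mu$ is adapted and strictly aperiodic.

Let $P=\pi(\mu)$, and choose $m$ with $\sum_{n\ge m}\|Pe_n-e_{n+1}\|\le1/4$. Since $P$ is a contraction, telescoping gives
$$\|P^ke_m-e_{m+k}\|\le\tfrac14\qquad\text{for all }k\ge0.\tag{15}$$
The vectors $e_n$ are orthonormal, so $(P^ke_m)_k$ does not converge. This proves part 1.

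For part 2, let $Y=\mathbb R^{\mathcal V}$ with the product of standard Gaussian measures. Let $Q$ permute the coordinates, and let each element of $D$ act by its rotation of finitely many coordinates. This defines a continuous probability preserving action $S$ of $G$. The map $z\mapsto\lambda z$ has only infinite orbits on $\mathcal V$, so it acts on $Y$ as a Bernoulli shift. Hence $S$ is ergodic.

The coordinate functions span a copy of $\pi$ in the mean zero subspace of $L^2(Y)$. Let $h$ be the function corresponding to $e_m$. Formula (12) holds for every $\mu$, and together with (15) it gives
$$\|\mathbb E[h\mid\mathcal T]\|_2=\lim_k\|P^ke_m\|\ge\tfrac34 .$$
Since $h$ has mean zero, $T_S$ is not exact. By equivalence (1), the tail boundary is not weakly mixing. ∎
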